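# Local sliding mode control of the Caginalp system on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu, Colli, Gilardi, Marinoschi and Rocca proved that a pointwise sign feedback drives the order parameter of the Caginalp system to a target in finite time, provided that the domain is small. We remove the smallness condition. Our result holds on every bounded Lipschitz domain in any dimension, for finite-energy data, moving targets and infinite horizons. We find the sharp reaching time, characterize the reachable stationary targets, and give an explicit sufficient gain that involves no constant of the domain. We also prove uniqueness and sliding for the pointwise feedback acting in the energy balance.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz domain. Let $0<T\le\infty$, $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. Write $H=L^2(\Omega)$, $V=H^1(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $\Delta$ be the Neumann Laplacian in $H$, with domain $W$, and put
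$$X=H^1(0,T;H)\cap L^2(0,T;W)\subset C([0,T];V).$$
If $T=\infty$, membership in $X$ or $L^2(Q)$ is required only on bounded time intervals.

The standing assumptions are those of [1]:

- $\ell,\kappa,\nu,\gamma>0$, and $\pi:\mathbb R\to\mathbb R$ is $L$-Lipschitz.
- $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\hat\beta(0)=0$.
- $f\in L^2(Q)$, $\theta_0,\varphi_0\in V$ and $\hat\beta(\varphi_0)\in L^1(\Omega)$.

We write $\beta^\circ$ for the minimal section of $\beta$, and $\operatorname{sign}=\partial|\cdot|$. Given a gain $\rho>0$ and a target $\varphi^*\in X$, Problem (C) is
$$
\begin{gathered}
\theta_t+\ell\varphi_t-\kappa\Delta\theta=f,\qquad
\varphi_t-\nu\Delta\varphi+\xi+\pi(\varphi)=\gamma\theta-\rho\sigma,\\
\xi\in\beta(\varphi),\qquad \sigma\in\operatorname{sign}(\varphi-\varphi^*).
\end{gathered}\tag{C}
$$
Given $\alpha\in\mathbb R$ and $\eta^*\in W$, Problem (D) is
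$$
\begin{gathered}
\theta_t+\ell\varphi_t-\kappa\Delta\theta=f-\rho\sigma,\qquad
\varphi_t-\nu\Delta\varphi+\xi+\pi(\varphi)=\gamma\theta,\\
\xi\in\beta(\varphi),\qquad \sigma\in\operatorname{sign}\eta,\qquad \eta:=\theta+\alpha\varphi-\eta^* .
\end{gathered}\tag{D}
$$
A solution has $\theta,\varphi\in X$ and $\xi\in L^2(Q)$, takes the initial values $\theta_0,\varphi_0$, and satisfies these relations a.e. Both problems are solvable, and $(\theta,\varphi)$ is unique (Section 3).

### Previous results

The best sliding result for (C) known to me is in [1]. It assumes that $\Omega\subset\mathbb R^3$ is smooth, $T<\infty$, $f\in H^1(0,T;H)$, $\theta_0,\varphi_0\in W$ and $\beta^\circ(\varphi_0)\in H$. The target $\varphi^*\in W$ is stationary, with
$$\Delta\varphi^*\in L^\infty(\Omega),\qquad \beta^\circ(\varphi^*)\in L^\infty(\Omega).\tag{1.1}$$
The main restriction is the smallness condition
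$$\varepsilon_\Omega:=\gamma\,C_{str}C_\Omega|\Omega|^{7/6}<1,\tag{1.2}$$
where $C_{str}$ is a structural constant and $C_\Omega$ an embedding constant. For domains of a fixed shape, $\varepsilon_\Omega$ is proportional to $|\Omega|^{2/3}$. The conclusion is that, for large $\rho$, $\varphi=\varphi^*$ after the time $\|\varphi_0-\varphi^*\|_\infty/((1-\varepsilon_\Omega)\rho-C)$.

On arbitrary domains, [1] obtains sliding only for the nonlocal feedback $v/\|v\|_2$. Colli and Manini [3] extend those nonlocal results to a model with thermal displacement. The later results on pointwise feedback for a tumor model [4] and for the viscous Cahn–Hilliard system [5] again require a small domain; [5] allows moving targets.

Problem (D) is the pointwise version of Problem (A) of [1]. Colturato [2] proved existence for a class of problems containing (D), and uniqueness when $\alpha=\ell$. The uniqueness results for Problem (A) in [1, 3] have the same restriction. I know of no sliding theorem for (D).

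### New results

Call $\varphi^*$ **$R$-admissible** if an open-loop control bounded by $R$ can maintain it. That is, there are $\theta^*\in X$, $\xi^*\in L^2(Q)$ and $u^*$ such that
$$
\begin{gathered}
\theta^*_t+\ell\varphi^*_t-\kappa\Delta\theta^*=f,\qquad
\varphi^*_t-\nu\Delta\varphi^*+\xi^*+\pi(\varphi^*)=\gamma\theta^*-u^*,\\
\xi^*\in\beta(\varphi^*),\qquad |u^*|\le R .
\end{gathered}
$$
For such a reference trajectory, put
$$M=\|\varphi_0-\varphi^*(0)\|_\infty,\qquad E_p=\|\varphi_0-\varphi^*(0)\|_p+\|\theta_0-\theta^*(0)\|_p .$$
Note that $E_2$ is always finite.

**Theorem 1.** There are constants $C_p$, $2\le p\le\infty$, depending only on $p,\Omega,\ell,\kappa,\nu,\gamma,L$, with the following property. Let $\varphi^*$ be $R$-admissible, let $\delta:=\rho-R>0$, and let $(\theta,\varphi)$ solve (C).

(a) If $\delta\ge C_\infty E_\infty$, then for all $t\in[0,T]$
$$\|\varphi(t)-\varphi^*(t)\|_\infty\le\big(M-(\delta-C_\infty E_\infty)\,t\big)^+ .$$

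(b) If $2\le p<\infty$ and $\delta\ge C_pE_p$, then $\varphi(t)=\varphi^*(t)$ for all $t\in[0,T]$ with
$$t\ge (C_pE_p/\delta)^{2p/(2p+d)} .$$

The constants do not depend on $T$, $\beta$, $f$ or the target.

**Corollary 2.** Let $T<\infty$ and $f\in L^\infty(0,T;L^q(\Omega))$ with $q\ge2$ and $q>d/2$. Let $\varphi^*\in W\cap L^\infty(\Omega)$ be stationary. The following are equivalent for (C):

1. Condition (1.1) holds.
2. For every $\tau\in(0,T)$ and all sufficiently large $\rho$, $\varphi=\varphi^*$ on $[\tau,T]$.
3. For some $\rho>0$, $\varphi=\varphi^*$ on some nonempty open time interval.

For $d=3$ and $q=2$ this contains the theorem of [1], without (1.2) and without the extra regularity of the initial data. It also shows that (1.1) is necessary.

Let $T^*(\rho)$ be the first time from which $\varphi=\varphi^*$ on the rest of $[0,T]$.

**Theorem 3 (sharpness).**

(a) If $\varphi^*$ is $R$-admissible and $E_\infty<\infty$, then $\rho\,T^*(\rho)\to M$ as $\rho\to\infty$.

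(b) The exponent in Theorem 1(b) is optimal. Let $\beta,\pi,f,\varphi^*,\theta^*,\theta_0$ all vanish, and let $2\le p<\infty$. There is $c>0$ such that, for every large $\rho$, some $\varphi_0\in C_c^\infty(\Omega)$ with $E_p=1$ has $T^*(\rho)\ge c\rho^{-2p/(2p+d)}$.

For $d=3$ we have $V\subset L^6(\Omega)$, so every finite-energy datum reaches an admissible target in time $O(\rho^{-4/5})$.

If no deadline is imposed, the gain can be made explicit. Measure the nonconvexity of the potential by
$$\omega=\sup\big(\{0\}\cup\{y_1+\pi(r_1)-y_2-\pi(r_2):\ r_1<r_2,\ y_i\in\beta(r_i)\}\big).$$
Thus $\omega=0$ for convex potentials and $\omega=4/(3\sqrt3)$ for $(r^2-1)^2/4$. It is also finite for the logarithmic and double obstacle potentials.

**Theorem 4.** Let $T=\infty$ and $f=0$, and let $\varphi^*\in W$ be stationary. Let $\bar\theta$ be the mean value of $\theta_0+\ell(\varphi_0-\varphi^*)$, and put
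$$R_0=\operatorname*{ess\,sup}_\Omega\ \operatorname{dist}\big(\gamma\bar\theta+\nu\Delta\varphi^*-\pi(\varphi^*),\,\beta(\varphi^*)\big)\in[0,\infty].$$
If $\rho>R_0+\omega$, the solution of (C) satisfies $\varphi(t)=\varphi^*$ for all large $t$. If $\rho<R_0$, it does not.

**Theorem 5.**

(a) Problem (D) has exactly one solution for every $\alpha\in\mathbb R$ and $\rho>0$.

(b) Let $T<\infty$, $f\in L^\infty(Q)$ and $\eta^*\in W\cap L^\infty(\Omega)$. If $\Delta\eta^*\in L^\infty(\Omega)$, then for every $\tau\in(0,T)$ and all sufficiently large $\rho$ we have $\theta+\alpha\varphi=\eta^*$ on $[\tau,T]$. Conversely, if this identity holds on a nonempty open time interval for some $\rho$, then $\Delta\eta^*\in L^\infty(\Omega)$.

Part (a) concerns the pointwise law. Nothing is claimed about uniqueness for the nonlocal Problem (A).

**Method.** The proof in [1] bounds $\gamma|\theta|$ by $\varepsilon_\Omega\rho+C$ and then compares $\varphi-\varphi^*$ with the solution of an ODE. We keep that comparison, but never bound $\theta$ in $L^\infty$. Instead we write $\theta-\theta^*$ in terms of a singular integral of $\varphi-\varphi^*$. The remote past contributes a bounded term, which the feedback absorbs. The recent past contributes little once the heat potential is applied. A dyadic iteration in the style of De Giorgi then gives exact extinction.

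## 2. Tools

For $k\in\{\kappa,\nu\}$ put
$$S_k(t)=e^{kt\Delta},\qquad G_kv(t)=\int_0^tS_k(t-s)v(s)\,ds,\qquad Kv=\partial_tG_\kappa v=v+\kappa\Delta G_\kappa v .$$
The semigroup $S_k$ is positive and contractive on every $L^p(\Omega)$. We use two published facts.

*Gaussian bounds* ([7, Theorem 3.2.9], [8, Chapter 6]). The kernel $\Gamma_k$ of $S_k$ satisfies
$$\Gamma_k(t,x,y)+t\,|\partial_t\Gamma_k(t,x,y)|\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad 0<t\le1.\tag{2.1}$$

*Maximal regularity* ([9]). For $1<r<\infty$,
$$\|\partial_tG_kv\|_{L^r(Q_t)}+\|\Delta G_kv\|_{L^r(Q_t)}\le C(r)\|v\|_{L^r(Q_t)} .\tag{2.2}$$

Write $d_{p,q}=\frac d2(\frac1p-\frac1q)$. By (2.1) and contractivity, for $p\le q$ and $0<s\le\min(t,1)$,
$$\|S_k(t)\|_{p\to q}+s\,\|S_k'(t)\|_{p\to q}\le Cs^{-d_{p,q}} .\tag{2.3}$$
Hence, if $v$ vanishes outside the time interval $[a,a']$ and $a'<s\le a+1$, then
$$\|Kv(t)\|_q\le C\int_a^{a'}(s-\tau)^{-1-d_{p,q}}\|v(\tau)\|_p\,d\tau\qquad\text{for all }t\ge s.\tag{2.4}$$

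For $2\le r<\infty$ define $r^+$ by $1/r^+=\max\{0,\frac1r-\frac1{2d}\}$. The iteration $r\mapsto r^+$ reaches $\infty$ in at most $d$ steps. Since $d_{r,r^+}\le1/4$, (2.3) and Hölder's inequality give, for bounded $t$,
$$\|G_kv(t)\|_{r^+}\le Ct^{1-1/r-d_{r,r^+}}\|v\|_{L^r(Q_t)} .\tag{2.5}$$

Testing the equation for $G_\kappa v$ with $Kv$ gives
$$\int_{Q_t}v\,Kv\ge\|Kv\|^2_{L^2(Q_t)},\qquad\text{hence}\qquad \|Kv\|_{L^2(Q_t)}\le\|v\|_{L^2(Q_t)}.\tag{2.6}$$
For $\varphi\in X$ we have $G_\kappa\varphi_t=K\varphi-S_\kappa(t)\varphi(0)$. So the equation $\theta_t+\ell\varphi_t-\kappa\Delta\theta=f$ is equivalent to
$$\theta=S_\kappa(t)\big(\theta(0)+\ell\varphi(0)\big)+G_\kappa f-\ell K\varphi .\tag{2.7}$$

The next lemma replaces an $L^\infty$ bound for $K$. Its proof is the usual Calderón–Zygmund splitting.

**Lemma 6.** For $0<h\le1$, $\ \big\|G_\nu|Kv|\big\|_{L^\infty(Q_h)}\le Ch\,\|v\|_{L^\infty(Q_h)}$.

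*Proof.* Let $|v|\le1$ and $r=2d$. Tile $\mathbb R^d$ by cubes $D$ of side $\sqrt h$, and let $D'$ be the concentric cube of triple side. By (2.2),
$$\|K(v1_{D'})\|_{L^r(Q_h)}\le Ch^{(1+d/2)/r}.$$
Away from the spatial support of its argument, $K$ has the kernel $\partial_t\Gamma_\kappa$. So on $(0,h)\times(D\cap\Omega)$, (2.1) gives
$$|K(v1_{\Omega\setminus D'})|\le C\int_0^hs^{-1}e^{-ch/(2s)}\,ds\le C .$$
Thus $Kv$ has norm at most $Ch^{(1+d/2)/r}$ in $L^r((0,h)\times(D\cap\Omega))$, for every $D$.

Since $r>1+d/2$, (2.1) also gives, for the conjugate exponent $r'$,
$$\|\Gamma_\nu(\cdot,x,\cdot)\|_{L^{r'}((0,h)\times(D\cap\Omega))}\le Ch^{1-(1+d/2)/r}\,e^{-c\operatorname{dist}(x,D)^2/(2h)} .$$
Apply Hölder's inequality on each cube and sum. The sum of the exponentials is bounded independently of $x$ and $h$. ∎

**Lemma 7 (comparison, cf. [1]).** Let $0\le\mu\le\rho$. Suppose that, on a time interval starting at $s$, a function $u$ of class $X$ solves
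$$u_t-k\Delta u+b=g_1+g_2,\qquad bu\ge\rho|u|,\qquad |g_1|\le\rho-\mu,$$
with $b,g_2\in L^2$. Put $z(t)=\int_s^tS_k(t-\tau)|g_2(\tau)|\,d\tau$. Then

(i) $|u(t)|\le S_k(t-s)|u(s)|+z(t)$;

(ii) if $|u(s)|\le m$ for a constant $m$, then $|u(t)|\le(m-\mu(t-s))^++z(t)$.

*Proof.* Let $w$ be either right-hand side. Then $w\ge0$, $w(s)\ge|u(s)|$ and $w_t-k\Delta w\ge-\mu+|g_2|$. On $\{\pm u>w\}$ we have $\pm b\ge\rho$, so $\pm(u_t-k\Delta u)\le-\mu+|g_2|$ there. Testing the difference with $(\pm u-w)^+$ shows that this function vanishes. ∎

We also use the standard *level set property*. If $u\in W\subset H^2_{\rm loc}(\Omega)$, then $\Delta u=0$ a.e. on each level set of $u$. If $u\in X$, then $u_t=\Delta u=0$ a.e. on each level set.

**Lemma 8 (cf. [11]).** If $u\in W$, $\xi\in\beta(u)$ a.e. and $-\nu\Delta u+\xi=g\in L^\infty(\Omega)$, then $\|\xi\|_\infty\le\|g\|_\infty$.

*Proof.* Suppose $\xi>y>\|g\|_\infty$ on a set of positive measure. The range of $\beta$ is an interval containing $0$, so $y\in\beta(r)$ for some $r$. On $\{u>r\}$ we have $\xi\ge y>g$, so testing with $(u-r)^+$ gives $u\le r$. But $\xi\le y$ on $\{u<r\}$, and $\xi=g<y$ a.e. on $\{u=r\}$. This is a contradiction. The lower bound is symmetric. ∎

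## 3. Well-posedness and proof of Theorem 5(a)

It suffices to treat $T<\infty$.

**Existence.** We use the following classical result [6]. For $g\in L^2(Q)$, the problem
$$\varphi_t-\nu\Delta\varphi+\xi=g,\qquad \xi\in\beta(\varphi),\qquad \varphi(0)=\varphi_0$$
has a unique solution, and $\|\varphi\|_X+\|\xi\|_{L^2(Q)}\le C(1+\|g\|_{L^2(Q)})$. Solutions with different sources satisfy $\|(\varphi_1-\varphi_2)(t)\|_2\le\sqrt t\,\|g_1-g_2\|_{L^2(Q_t)}$.

Freeze $\sigma$ in $\mathcal U=\{\sigma\in L^2(Q):|\sigma|\le1\}$, and eliminate $\theta$ by (2.7), with $f-\rho\sigma$ in place of $f$ for (D). Either system becomes a fixed point problem $\varphi=\Phi\varphi$ in $L^2(Q)$. By (2.6),
$$\|(\Phi\varphi_1-\Phi\varphi_2)(t)\|_2^2\le C\|\varphi_1-\varphi_2\|^2_{L^2(Q_t)},$$
so an iterate of $\Phi$ is a contraction. By Gronwall's lemma, the resulting triples $(\theta,\varphi,\xi)$ are bounded in $X\times X\times L^2(Q)$ as $\sigma$ ranges over $\mathcal U$.

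The embedding $X\subset L^2(Q)$ is compact, and maximal monotone graphs are strongly–weakly closed. Hence $\sigma\mapsto(\theta,\varphi)$ is continuous from the weak topology of $\mathcal U$ to $L^2(Q)^2$. Send $\sigma$ to the set of measurable selections of $\operatorname{sign}(\varphi-\varphi^*)$, respectively of $\operatorname{sign}\eta$. This map has nonempty convex values and a weakly closed graph in the weakly compact convex set $\mathcal U$. The Kakutani–Fan–Glicksberg theorem gives a fixed point, which yields a solution.

**Uniqueness of $(\theta,\varphi)$ in (C).** For two solutions, put $\psi=\varphi_1-\varphi_2$. Then $\theta_1-\theta_2=-\ell K\psi$. Testing with $\psi$ and using (2.6) gives $\|\psi(t)\|_2^2\le2L\|\psi\|_{L^2(Q_t)}^2$. So $\psi=0$.

**Uniqueness in (D).** The variable $\eta$ solves
$$\eta_t-\kappa\Delta\eta+\rho\sigma=f+\kappa\Delta\eta^*-(\ell-\alpha)\varphi_t-\kappa\alpha\Delta\varphi .\tag{3.1}$$
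For two solutions, let $\psi,w,\zeta,\varsigma$ be the differences of $\varphi,\eta,\xi,\sigma$ respectively. With $\lambda=\kappa\alpha+(\ell-\alpha)\nu$,
$$\psi_t-\nu\Delta\psi+\zeta=g,\qquad w_t-\kappa\Delta w+\rho\varsigma=(\ell-\alpha)(\zeta-g)-\lambda\Delta\psi .\tag{3.2}$$
Here $g=\gamma(w-\alpha\psi)-\pi(\varphi_1)+\pi(\varphi_2)$, so $|g|\le C(|w|+|\psi|)$. Moreover $\zeta\psi\ge0$ and $\varsigma w\ge0$ pointwise. Testing the first equation with $\psi$ gives
$$\sup_{s\le t}\|\psi(s)\|_2^2+\|\nabla\psi\|^2_{L^2(Q_t)}\le Ct\,\|g\|^2_{L^2(Q_t)} .\tag{3.3}$$

The difficulty for $\alpha\ne\ell$ is the term $\zeta$ in the second equation. We control its heat potential. By the level set property, $\zeta=g$ a.e. on $\{\psi=0\}$. With $\operatorname{sgn}0=0$, it follows that $(g-\zeta)\operatorname{sgn}\psi\le|g|-|\zeta|$ a.e. in $Q$.

Test the first equation with $v\,\psi/\max(\varepsilon,|\psi|)$, where $0\le v\in V\cap L^\infty(\Omega)$, and let $\varepsilon\to0$. This gives Kato's inequality
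$$\partial_t|\psi|-\nu\Delta|\psi|\le|g|-|\zeta|$$
in the weak Neumann sense. The weak maximum principle yields $0\le|\psi|\le G_\nu(|g|-|\zeta|)$. Therefore
$$0\le G_\nu|\zeta|\le G_\nu|g| .$$

We now change the diffusivity, as in the duality method for reaction–diffusion systems [10]. From $G_\kappa-G_\nu=(\kappa-\nu)\Delta G_\kappa G_\nu$ we get
$$G_\kappa=\tfrac\nu\kappa G_\nu+\big(1-\tfrac\nu\kappa\big)KG_\nu .$$
By (2.6), the nonnegative function $z=|\ell-\alpha|\,G_\kappa(|\zeta|+|g|)$ thus satisfies
$$\|z\|_{L^2(Q_t)}\le C\big\|G_\nu|g|\big\|_{L^2(Q_t)}\le Ct\,\|g\|_{L^2(Q_t)} .$$

Put $y_\pm=(\pm w-z)^+$. Where $y_\pm>0$ we have $\pm w>0$, hence $\pm\varsigma\ge0$. Testing the equation for $\pm w-z$ with $y_\pm$ gives
$$\tfrac12\tfrac{d}{dt}\|y_\pm\|_2^2+\kappa\|\nabla y_\pm\|_2^2\le|\lambda|\,\|\nabla\psi\|_2\|\nabla y_\pm\|_2 .$$
By (3.3), $\|y_\pm\|_{L^2(Q_t)}\le Ct\|g\|_{L^2(Q_t)}$. Since $|w|\le z+y_++y_-$, we conclude that
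$$\|w\|_{L^2(Q_t)}+\|\psi\|_{L^2(Q_t)}\le Ct\big(\|w\|_{L^2(Q_t)}+\|\psi\|_{L^2(Q_t)}\big),$$
where $C$ depends only on $\ell,\kappa,\nu,\gamma,\alpha,L$. So $w=\psi=0$ on $[0,1/(2C)]$, and by repetition on $[0,T]$. The equations then determine $\xi$ and $\sigma$. ∎

## 4. Proof of Theorem 1

Constants in this section have the dependence stated in Theorem 1. All estimates are causal, so time intervals reaching beyond $T$ are understood to be cut off at $T$.

Put $\chi=\varphi-\varphi^*$, extended by zero to $t<0$. Let $e_0=\theta_0-\theta^*(0)+\ell\chi(0)$ and $\Lambda=\gamma\ell$. By (2.7),
$$\theta-\theta^*=S_\kappa(t)e_0-\ell K\chi .\tag{4.1}$$
Hence
$$\chi_t-\nu\Delta\chi+b=u^*+\gamma S_\kappa(t)e_0-\Lambda K\chi-P,\tag{4.2}$$
where $b=\xi-\xi^*+\rho\sigma$ satisfies $b\chi\ge\rho|\chi|$, and $P=\pi(\varphi)-\pi(\varphi^*)$ satisfies $|P|\le L|\chi|$.

### Smoothing

**Lemma 9.** Let $\rho\ge R$. For $2\le p<\infty$ and $0<t\le1$,
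$$\|\chi(t)\|_p\le CE_p,\qquad \|\chi(t)\|_\infty\le CE_p\,t^{-d/(2p)} .\tag{4.3}$$
Moreover, $\|\chi(t)\|_\infty$ is locally bounded for $t>0$, and also up to $t=0$ if $E_\infty<\infty$.

*Proof.* Lemma 7(i), with $g_1=u^*$ and $\mu=0$, gives
$$|\chi(t)|\le S_\nu(t-s)|\chi(s)|+\int_s^tS_\nu(t-\tau)N(\tau)\,d\tau,\qquad N=\gamma|S_\kappa e_0|+\Lambda|K\chi|+L|\chi| .\tag{4.4}$$
Let $2\le p\le\infty$ with $E_p<\infty$, and take $s=0$. If $\chi\in L^\infty(0,1;L^r)$ with $2\le r<p$, then (2.2) and (2.5) give $\chi\in L^\infty(0,1;L^{\min(p,r^+)})$. Starting from $r=2$, we get $\chi\in L^\infty(0,1;L^p)$.

Now let $p<\infty$. By (4.4) and (2.2), $\|\chi(t)\|_p\le CE_p+C\|\chi\|_{L^p(Q_t)}$. Taking $p$-th powers and applying Gronwall's lemma proves the first bound.

Suppose that $\|\chi(t)\|_r\le CE_pt^{-d_{p,r}}$ on $(0,1]$ for some $r\in[p,\infty)$. Split $\chi$ at time $t/4$. Apply (2.4) to the earlier part and (2.2) to the later part. Together with (2.3), this gives
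$$\|N\|_{L^r((t/2,t)\times\Omega)}\le CE_p\,t^{1/r-d_{p,r}} .$$
Then (4.4) with $s=t/2$, (2.3) and (2.5) give $\|\chi(t)\|_{r^+}\le CE_pt^{-d_{p,r^+}}$. After at most $d$ steps we reach the second bound. Applying it with $p=2$ from later initial times proves local boundedness. ∎

### Extinction

For $a\in\mathbb R$, define the forcing generated by the data and by the past before time $a$:
$$J_a=u^*+\gamma S_\kappa(t)e_0-\Lambda K(\chi1_{\{t<a\}}).$$
Let $s\ge0$, $0<h\le1/2$ and $\mu\ge0$. Suppose that $|\chi(s)|\le m$, and that $|J_{s-h}|\le\rho-\mu$ for $s<t<s+h$. Apply Lemma 7(ii) with
$$g_1=J_{s-h},\qquad g_2=-\Lambda K(\chi1_{\{t>s-h\}})-P,$$
and Lemma 6 on the time interval $(s-h,s+h)$. We obtain a constant $A\ge1$ such that
$$\|\chi(t)\|_\infty\le(m-\mu(t-s))^++Ah\sup_{[s-h,s+h]}\|\chi\|_\infty,\qquad s\le t\le s+h.\tag{4.5}$$

We also record a persistence property:
$$\text{if }\chi(s)=0\text{ and }|J_s|\le\rho\text{ for }t>s,\text{ then }\chi=0\text{ for }t\ge s.\tag{4.6}$$
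Indeed, test (4.2) with $\chi$ on $(s,t)$ and apply (2.6) to $\chi1_{\{t>s\}}$. This gives $\|\chi(t)\|_2^2\le2L\int_s^t\|\chi\|_2^2$, and Gronwall's lemma applies.

**Lemma 10.** There is $h_0\in(0,\frac1{4A}]$ with the following property. Let $s>0$, $0<h\le h_0$, $\mu>0$ and $\mu h\ge4m$. Suppose that
$$|\chi|\le m\ \text{ on }[s-h,s],\qquad |J_{s-h}|\le\rho-\mu\ \text{ for }t>s .$$
Then $|\chi|\le2m$ for $t\ge s$, and $\chi=0$ for $t\ge s+2h$.

*Proof.* Put
$$h_n=2^{-n}h,\quad m_n=2^{-n}m,\quad s_0=s,\quad s_{n+1}=s_n+h_n,\quad a_n=s_n-h_n .$$
Then $a_{n+1}=s_n+h_n/2$. We prove by induction that
$$|\chi|\le m_n\ \text{ on }[a_n,s_n],\qquad |J_{a_n}|\le\rho-\tfrac\mu2(1+2^{-n})\ \text{ for }t>s_n .\tag{4.7}$$
The case $n=0$ is the hypothesis.

Assume (4.7), and let $Y=\sup_{[a_n,s_{n+1}]}\|\chi\|_\infty$. It is finite by Lemma 9. By (4.5),
$$\|\chi(t)\|_\infty\le\big(m_n-\tfrac\mu2(t-s_n)\big)^++Y/4\qquad\text{on }[s_n,s_{n+1}].$$
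Hence $Y\le m_n+Y/4$, so $Y\le2m_n$. For $t\ge a_{n+1}$ the positive part vanishes, because $\mu h_n/4\ge m_n$. Thus $|\chi|\le Y/4\le m_{n+1}$ on $[a_{n+1},s_{n+1}]$.

For $t>s_{n+1}$, (2.4) with $p=q=\infty$ gives
$$|J_{a_{n+1}}-J_{a_n}|\le Cm_n\int_{a_n}^{a_{n+1}}\frac{d\tau}{s_{n+1}-\tau}=Cm_n\log4\le (Ch_0\log 4)\,2^{-n}\frac\mu4 .$$
Choose $h_0$ with $Ch_0\log4\le1$. Then (4.7) holds for $n+1$.

Both $a_n$ and $s_n$ tend to $s_\infty=s+2h$. The bounds on $Y$ give $|\chi|\le2m$ on $[s,s_\infty)$, and continuity in $H$ gives $\chi(s_\infty)=0$. By (2.6), $J_{a_n}\to J_{s_\infty}$ in $L^2$ on bounded time intervals. So $|J_{s_\infty}|\le\rho$ for $t>s_\infty$, and (4.6) finishes the proof. ∎

### Proof of part (a)

Put $\mu=\delta-\gamma(1+\ell)E_\infty$. Then $|J_a|\le\rho-\mu$ for $a\le0$. If $C_\infty\ge2\gamma(1+\ell)$, then $\mu\ge\delta/2>0$ and
$$\tau:=M/\mu\le2/C_\infty .$$
So we can make $\tau$ as small as needed by enlarging $C_\infty$. If $M=0$, (4.6) gives $\chi=0$. Assume $M>0$.

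*First stage.* Let $2\tau\le h_0$. Apply (4.5) with $s=0$ and $h=t\le2\tau$. It gives first $|\chi|\le2M$ on $[0,2\tau]$, and then
$$\|\chi(t)\|_\infty\le(M-\mu t)^++2AMt,\qquad 0\le t\le2\tau .\tag{4.8}$$
In particular $|\chi|\le m:=4AM\tau$ on $[\tau,2\tau]$.

*Second stage.* Put $h=8m/\mu=32A\tau^2$ and $s=\tau+h$. For small $\tau$ we have $h\le\tau$. Also, by (2.4), for $t>s$ and small $\tau$,
$$|J_\tau|\le\rho-\mu+CM\log\Big(1+\frac\tau h\Big)=\rho-\mu+C\mu\tau\log\Big(1+\frac1{32A\tau}\Big)\le\rho-\frac\mu2 .$$
Lemma 10, with $\mu/2$ in place of $\mu$, gives
$$|\chi|\le8AM\tau\ \text{ for }t\ge\tau,\qquad \chi=0\ \text{ for }t\ge\tau+96A\tau^2 .$$

For $\tau\le t\le\tau+96A\tau^2$ we have $M-\mu t+104AMt\ge8AM\tau$. Together with (4.8), this shows that
$$\|\chi(t)\|_\infty\le\big(M-(\mu-104AM)t\big)^+\qquad\text{for all }t .$$
Since $M\le E_\infty$, part (a) follows once also $C_\infty\ge\gamma(1+\ell)+104A$.

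### Proof of part (b)

If $E_p=0$, use part (a). Otherwise put $a=d/(2p)$ and $h=(BE_p/\delta)^{1/(1+a)}$, with $B$ to be chosen. If $h\le h_0$, then (4.3), (2.3) and (2.4) give
$$|\chi|\le CE_ph^{-a}\ \text{ on }[h,2h],\qquad |J_h|\le R+CE_ph^{-a}\ \text{ for }t>2h,$$
with $C$ independent of $B$. Now $E_ph^{-a}=\delta h/B$. Take $B=8C$. Then Lemma 10 applies with $s=2h$, $m=\delta h/8$ and $\mu=\delta/2$. So $\chi=0$ for $t\ge4h$.

Finally take $C_p=B\,h_0^{-(1+a)}$. Then $\delta\ge C_pE_p$ ensures $h\le h_0$, and
$$4h\le h/h_0=(C_pE_p/\delta)^{2p/(2p+d)} .\qquad∎$$

## 5. Targets, reaching time and gain

### Proof of Corollary 2

Assume (1.1). Take $\theta^*=G_\kappa f$ and $\xi^*=\beta^\circ(\varphi^*)$. Since $q>d/2$, (2.3) shows that $\theta^*$ is bounded. So is
$$u^*=\gamma\theta^*+\nu\Delta\varphi^*-\xi^*-\pi(\varphi^*).$$
Theorem 1(b) with $p=2$ gives statement 2, which implies statement 3.

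Suppose $\varphi=\varphi^*$ on $(t_1,t_2)$. There $\theta_t-\kappa\Delta\theta=f$, so $\theta(t)\in L^\infty(\Omega)$ by (2.3). For a.e. such $t$,
$$-\nu\Delta\varphi^*+\xi(t)=\gamma\theta(t)-\pi(\varphi^*)-\rho\sigma(t)\in L^\infty(\Omega).$$
By Lemma 8, $\xi(t)$ and $\Delta\varphi^*$ are bounded. As $|\beta^\circ(\varphi^*)|\le|\xi(t)|$, (1.1) follows. ∎

### Proof of Theorem 3

(a) Theorem 1(a) gives $T^*\le M/(\rho-R-C_\infty E_\infty)$ for large $\rho$. It remains to prove $\liminf\rho T^*\ge M$.

By (4.3), (4.1) and (2.6), on the time interval $[0,\min(1,T)]$ the function $\varphi$ is bounded in $L^\infty(H)$ and $g=\gamma\theta-\pi(\varphi)$ is bounded in $L^2(H)$, uniformly in $\rho\ge R$. Put
$$v=\operatorname{sgn}(\varphi-\varphi_0)\,(|\varphi-\varphi_0|-\rho t)^+ .$$
Then $v(0)=0$, and a.e.
$$\tfrac12\partial_tv^2=v\varphi_t-\rho|v|,\qquad \nabla\varphi\cdot\nabla v=|\nabla v|^2+\nabla\varphi_0\cdot\nabla v\ge-\tfrac14|\nabla\varphi_0|^2 .$$
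Since $\varphi-v$ lies between $\varphi_0$ and $\varphi$, convexity gives
$$\xi v\ge\hat\beta(\varphi)-\hat\beta(\varphi-v)\ge-\hat\beta(\varphi_0).$$
Test the phase equation with $v$ and use $-\rho\sigma v\le\rho|v|$. We get
$$\tfrac12\tfrac d{dt}\|v\|_2^2\le C+\|g\|_2\|v\|_2 .$$
As $|v|\le|\varphi-\varphi_0|$, it follows that $\|v(t)\|_2^2\le C\sqrt t$, uniformly in $\rho$.

Suppose that $\rho T^*\le M'<M$ along a sequence $\rho\to\infty$. Then $\varphi(T^*)=\varphi^*(T^*)\to\varphi^*(0)$ in $H$. The estimate at $t=T^*$ gives $(|\varphi^*(0)-\varphi_0|-M')^+=0$, contradicting the definition of $M$.

(b) Fix $x_0\in\Omega$ and $\zeta\in C_c^\infty(\mathbb R^d)$ with $L^p$ norm $1$. For small $t>0$, let
$$\varphi_0(x)=t^{-d/(2p)}\zeta\big((x-x_0)/\sqrt t\big).$$
Then $E_p=1$. Suppose that $\varphi(t)=0$. Then $S_\nu(t)\varphi_0=G_\nu(\rho\sigma-\gamma\theta)(t)$.

Jensen's inequality for the spectral measure gives
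$$(S_\nu(t)\varphi_0,\varphi_0)\ge\|\varphi_0\|_2^2\exp\big(-\nu t\|\nabla\varphi_0\|_2^2/\|\varphi_0\|_2^2\big)=c_1\|\varphi_0\|_2^2,$$
with $c_1>0$ independent of $t$. By (4.1), (2.6) and (4.3), $\|G_\nu\theta(t)\|_2\le Ct\|\varphi_0\|_2$. Therefore
$$(c_1-Ct)\|\varphi_0\|_2^2\le\rho t\,\|\varphi_0\|_1 .$$
For small $t$ this forces $\rho\,t^{1+d/(2p)}\ge c_2$, with $c_2>0$ independent of $\rho$ and $t$. So for large $\rho$ and $t=(c_2/(2\rho))^{2p/(2p+d)}$, we have $\varphi(t)\ne0$. ∎

### Proof of Theorem 4

Let $\rho>R_0+\omega$. Take $\theta^*=\bar\theta$, and let $\xi^*$ be the pointwise projection of $\gamma\bar\theta+\nu\Delta\varphi^*-\pi(\varphi^*)$ onto $\beta(\varphi^*)$. Then $\varphi^*$ is $R_0$-admissible. Moreover $e_0$ has mean zero, so $\|S_\kappa(t)e_0\|_2$ decays exponentially.

The definition of $\omega$ gives $(\xi-\xi^*+P)\chi\ge-\omega|\chi|$. Test (4.2) with $\chi$ and use (2.6):
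$$
\begin{aligned}
\tfrac12\|\chi(t)\|_2^2&+\int_0^t\Big(\nu\|\nabla\chi\|_2^2+(\rho-R_0-\omega)\|\chi\|_1+\Lambda\|K\chi\|_2^2\Big)\\
&\le\tfrac12\|\chi(0)\|_2^2+\gamma\int_0^t\|S_\kappa e_0\|_2\|\chi\|_2 .
\end{aligned}
$$
Hence $\|\chi(t)\|_2$ is bounded, and the integral on the left converges as $t\to\infty$. Its integrand therefore tends to zero along some sequence $t_n\to\infty$. By Poincaré's inequality and (4.1),
$$\|\chi(t_n)\|_2+\|\theta(t_n)-\bar\theta\|_2\to0 .$$
For large $n$, Theorem 1(b) with $p=2$ applies from the initial time $t_n$. This proves the first assertion.

Conversely, suppose $\varphi=\varphi^*$ for large $t$. Then $\theta$ eventually solves the homogeneous heat equation. Its mean is then $\bar\theta$, because $\int_\Omega(\theta+\ell\varphi)$ is conserved. So $\theta(t)\to\bar\theta$ uniformly. For a.e. large $t$, the phase equation gives
$$\operatorname{dist}\big(\gamma\theta(t)+\nu\Delta\varphi^*-\pi(\varphi^*),\beta(\varphi^*)\big)\le\rho\quad\text{a.e. in }\Omega.$$
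Letting $t\to\infty$ gives $R_0\le\rho$. ∎

**Remark (the margins are needed).** First let $T=\infty$, let $\beta,\pi,f,\varphi^*,\theta^*,\theta_0$ vanish, and take $\varphi_0\equiv M$. Then $R=0$, $E_\infty=M$ and $R_0=\gamma\ell M$. So Theorem 1(a) requires a margin proportional to $E_\infty$.

Second, $\omega$ cannot be replaced by a smaller number depending only on the potential. Given $r_1<r_2$ and $y_i\in\beta(r_i)$, take $\varphi_0\equiv r_1$, $\varphi^*\equiv r_2$, and the constant $\theta_0$ for which $\gamma\bar\theta=y_2+\pi(r_2)$. Then $R_0=0$. The initial state is an equilibrium of (C) whenever
$$\rho=y_1+\pi(r_1)-y_2-\pi(r_2)-\gamma\ell(r_2-r_1)>0 .$$
For suitable $r_i,y_i$ and small $\gamma\ell$, this gain exceeds any given nonnegative number below $\omega$.

## 6. Proof of Theorem 5(b)

We need a regularity estimate that is uniform with respect to the monotone graph. It is a time-weighted form of the classical $L^r$ estimate for monotone terms, cf. [11].

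**Lemma 11.** Let $B$ be a maximal monotone graph in $\mathbb R$ with $0\in B(0)$. Let $2\le r<\infty$ and $s<s'<T<\infty$. Suppose that $u\in X$ solves $u_t-k\Delta u+b=g$ with $b\in B(u)$, and that $u,g\in L^r((s,T)\times\Omega)$. Then
$$\big\||u_t|+|\Delta u|\big\|_{L^r((s',T)\times\Omega)}+\|u\|_{L^\infty(s',T;L^{r^+})}\le C\,\big\||u|+|g|\big\|_{L^r((s,T)\times\Omega)},$$
with $C$ independent of $B$.

*Proof.* Shift time so that $s=0$. Let $c_\varepsilon$ be the Yosida approximation of $B$, truncated at $\pm1/\varepsilon$, and let $p_\varepsilon=|c_\varepsilon|^{r-2}c_\varepsilon$. This function is bounded, Lipschitz and nondecreasing, and
$$b\,p_\varepsilon(u)\ge|c_\varepsilon(u)|^r,\qquad 0\le\int_0^up_\varepsilon\le|u|\,|c_\varepsilon(u)|^{r-1}.$$
Test with $t^rp_\varepsilon(u)$, integrate by parts in time, and apply Hölder's inequality:
$$\|t\,c_\varepsilon(u)\|_{L^r(Q)}\le\|tg\|_{L^r(Q)}+r\|u\|_{L^r(Q)} .$$
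By Fatou's lemma, the same bound holds for $tB^\circ(u)$.

The graph $B$ is multivalued at no more than countably many points. On the corresponding level sets of $u$ we have $b=g$ a.e., and elsewhere $b=B^\circ(u)$. So $|b|\le|B^\circ(u)|+|g|$. Now apply (2.2) and (2.5) to $tu=G_k(u+tg-tb)$. ∎

Assume $\Delta\eta^*\in L^\infty(\Omega)$. In Steps 1–3, "bounded" means bounded independently of $\rho$ on $(s,T)\times\Omega$, for each fixed $s>0$.

*Step 1: $\eta$ and $\varphi$ are bounded in $L^2$.* As in [1], test (3.1) with $\eta$ and the phase equation with $\varphi_t$. Since $\sigma\eta\ge0$,
$$
\begin{aligned}
\frac d{dt}\Big(\tfrac12\|\eta\|_2^2&+\tfrac12\|\varphi\|_2^2+\tfrac\nu2\|\nabla\varphi\|_2^2+\int_\Omega\hat\beta(\varphi)\Big)+\kappa\|\nabla\eta\|_2^2+\|\varphi_t\|_2^2\\
&\le(f+\kappa\Delta\eta^*-(\ell-\alpha)\varphi_t,\eta)+\kappa\alpha(\nabla\varphi,\nabla\eta)+(\gamma\theta-\pi(\varphi)+\varphi,\varphi_t).
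\end{aligned}
$$
Substitute $\theta=\eta-\alpha\varphi+\eta^*$, and use Young's inequality and Gronwall's lemma.

*Step 2: bootstrap.* Suppose $\eta$ and $\varphi$ are bounded in $L^r$, where $2\le r<\infty$. Then so is $\gamma\theta-\pi(\varphi)$. Lemma 11 with $B=\beta$ bounds $\varphi_t$ and $\Delta\varphi$ in $L^r$, and $\varphi$ in $L^{r^+}$. The right-hand side of (3.1) is then bounded in $L^r$. Lemma 11 with $B=\rho\operatorname{sign}$ bounds $\eta_t$ in $L^r$ and $\eta$ in $L^{r^+}$.

After at most $d$ steps, $\eta$, $\varphi$ and $\theta$ are bounded in $L^\infty$. One more step, with $r=2d$, bounds $\varphi_t$ and $\theta_t$ in $L^{2d}$.

*Step 3: $\varphi_t$ and $\Delta\varphi$ are bounded in $L^\infty$.* Let $D_\varepsilon$ be the backward difference quotient in time. Fix $s\in(0,T)$ and let $\varepsilon<s/8$. By Step 2, $D_\varepsilon\varphi$ and $D_\varepsilon\theta$ are bounded in $L^{2d}((s/4,T)\times\Omega)$, uniformly in $\varepsilon$ and $\rho$. Choose $s_1\in(s/4,s/2)$ with $\|D_\varepsilon\varphi(s_1)\|_2\le C$.

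Since $D_\varepsilon\xi\,D_\varepsilon\varphi\ge0$, Lemma 7(i), with its parameters $\rho$ and $\mu$ equal to zero, gives
$$|D_\varepsilon\varphi(t)|\le S_\nu(t-s_1)|D_\varepsilon\varphi(s_1)|+\int_{s_1}^tS_\nu(t-\tau)\big(\gamma|D_\varepsilon\theta|+L|D_\varepsilon\varphi|\big)(\tau)\,d\tau .$$
For $t\ge s$, the right-hand side is uniformly bounded, by (2.3) and by (2.5) with $r=2d$. Letting $\varepsilon\to0$ bounds $\varphi_t$. Lemma 8, applied to $-\nu\Delta\varphi+\xi=\gamma\theta-\pi(\varphi)-\varphi_t$, then bounds $\Delta\varphi$.

*Step 4: sliding.* Given $\tau\in(0,T)$, we now have a constant $C_\tau$, independent of $\rho$, which bounds both $|\eta(\tau/2)|$ and the modulus of the right-hand side of (3.1) for $t>\tau/2$. For $\rho>C_\tau$, Lemma 7(ii) gives
$$|\eta(t)|\le\big(C_\tau-(\rho-C_\tau)(t-\tau/2)\big)^+,\qquad t\ge\tau/2 .$$
So $\eta=0$ on $[\tau,T]$ whenever $\rho\ge C_\tau(1+2/\tau)$.

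*The converse.* Suppose $\eta=0$ on $(t_1,t_2)$, so that $\theta=\eta^*-\alpha\varphi$ there. Repeat Steps 2 and 3 on this interval. The estimates for $\eta$ are now trivial, so (3.1) is not used and only $\eta^*\in L^\infty(\Omega)$ is needed. Thus $\varphi_t$ and $\Delta\varphi$ are bounded on a subinterval. There (3.1) reads
$$\kappa\Delta\eta^*=\rho\sigma-f+(\ell-\alpha)\varphi_t+\kappa\alpha\Delta\varphi ,$$
and hence $\Delta\eta^*\in L^\infty(\Omega)$. ∎
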